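\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{From the bottleneck conjecture to Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuperberg's bottleneck theorem: in every signature,
the filled join of a spacelike neck and a timelike neck has the least volume
exactly when the necks are flat, orthogonal, and centered. The proof makes the
substitution $w \mapsto w+tF(w)$ in a Gaussian integral and continues from real
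$t$ to $t=i$. This expresses the excess volume as the integral of a square. The
use of a complex Gaussian is due to Berndtsson, in the setting of convex
functions. Unlike his argument and Kuperberg's, ours needs neither differential
forms nor Stokes' theorem.

The same formula holds for Lipschitz necks with null tangents. We use it to
confirm Kuperberg's conjecture that this larger class contains no other
minimizers.
\end{abstract}
\maketitle

\section{Introduction}

Let $K \subset \R^n$ be a convex body with $K=-K$, and let $K^\circ$ be its
polar. The Mahler volume
$$M(K) = (\Vol K)(\Vol K^\circ)$$
is a linear invariant of $K$. It is largest for the Euclidean unit ball $B_n$
\cite{Santalo}, and Mahler \cite{Mahler} conjectured that its least value is
$4^n/n!$, the value for a cube. The first lower bound of the right order was
found in \cite{BM}:

\begin{theorem}[Bourgain, Milman]
$M(K) \ge c^n/n!$ for an absolute constant $c>0$.
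\end{theorem}

Kuperberg \cite{K:bottleneck,K:linking} obtained $c=\pi$ by measuring only part
of $K\times K^\circ$. This part, called $K^\dia$, is the union of the triangles
with one vertex at the origin and one in each of the sets
$$K^\pm = \{(x,y) \in K\times K^\circ : \ip{x,y} = \pm1\}.$$
The quadratic form $\ip{x,y}$ has signature $(n,n)$. When $K$ is smooth and
positively curved, $K^+$ is a spacelike sphere that encircles the positive unit
pseudosphere of this form, and $K^-$ is a timelike sphere that encircles the
negative one. Such spheres are called \emph{necks}, and $K^\dia$ is their
\emph{filled join}; see Section~\ref{s:review} for the definitions. Our purpose
is to give a simpler proof of the main theorem of \cite{K:linking}, which
concerns arbitrary necks.

\begin{theorem}[Main theorem; Kuperberg]\label{th:main}
Let $a,b\ge1$, and let $N^+$ and $N^-$ be necks of the unit pseudospheres $H^+$
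and $H^-$ of $\R^{(a,b)}$. Then their filled join satisfies
$$\Vol N^\dia \ge \frac{a!\,b!}{(a+b)!}(\Vol B_a)(\Vol B_b).$$
Equality holds if and only if the necks are flat, orthogonal, and centered,
meaning that they are cut from $H^+$ and $H^-$ by two orthogonal linear
subspaces.
\end{theorem}

If $K$ is not smooth and positively curved, then $K^\pm$ may be only
\emph{weak} necks, which are Lipschitz and can have null tangents. Kuperberg
noted that the inequality extends to weak necks, and conjectured that the
minimizers are still flat \cite[\S5.1]{K:linking}. Our proof gives this with a
short additional argument.

\begin{theorem}\label{th:weak}
Theorem~\ref{th:main}, with its equality case, holds for weak necks.
\end{theorem}

\begin{corollary}\label{c:bodies}
Every centrally symmetric convex body $K\subset\R^n$ satisfies
$$M(K) \ge \Vol K^\dia \ge \frac{2^n(n!)^2}{(2n)!}M(B_n),$$
and the second inequality is an equality exactly when $K$ is an ellipsoid.
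\end{corollary}

The inequalities in the corollary are Kuperberg's; only the equality case for
bodies that are not smooth and positively curved is added here. As a bound on
$M(K)$, the corollary is weaker than the Mahler conjecture, a proof of which has
recently appeared in a preprint of OpenAI \cite{OpenAI}. We do not use that
result. It bounds neither the subset $K^\dia$ nor the filled join of general
necks.

We know of two earlier arguments to compare with ours. The first is the proof of
Theorem~\ref{th:main} in \cite{K:linking}, which bounds the volume below by a
linking integral. It uses a covering argument to show that the join is starlike,
Stokes' theorem and representation theory to decide which invariant forms have
homotopy-invariant integrals, a calculation with such forms that leads to a
differential equation, and an energy estimate for the solution. The cases $a=1$
and $b=1$ are treated separately.

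The second, and the closest to ours, is due to Berndtsson \cite{Berndtsson}. He
proved that $\int e^{-\phi}\int e^{-\phi^*}\ge\pi^n$ for an even convex function
$\phi$ on $\R^n$ with Legendre transform $\phi^*$. His idea, which we adopt, is
to integrate a holomorphic Gaussian over a product of two graphs and to compare
the result with the integral of its modulus. Both of his graphs are the graph of
$\nabla\phi$, so his setting corresponds to the pairs $K^\pm$, and he does not
treat general necks. He identifies the Jacobian by using that the graphs are
Lagrangian. He evaluates the integral by Stokes' theorem with a cutoff, for
functions that are quadratic near infinity, and then approximates.

The simplification in this article comes from writing the cones over the necks
as graphs of contractions. This is a standard device, familiar from Minty's
parametrization of monotone operators \cite{Minty}. Here it makes one elementary
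fact do all of the work: the identity plus a contraction is a change of
variables. One such map parametrizes the filled join. Another, with a parameter
$t$, evaluates the complex integral. The two Jacobians agree at $t=i$ simply
because $(-i)\,i=1$. The trick of changing variables for small $t$ and then
extending in $t$ is borrowed from Milnor's proof of the hairy ball theorem
\cite{Milnor}, where the dependence on $t$ is polynomial.

Sections~\ref{s:review} and \ref{s:proof} prove Theorem~\ref{th:main} from the
definitions, without using any result of the papers above.
Section~\ref{s:weak} is a supplement on weak necks.

\section{A review}
\label{s:review}

We recall the definitions from \cite{K:linking} and put them in coordinates.
The Euclidean inner product and norm are $\ip{\cdot,\cdot}$ and $|\cdot|$, and
$\|\cdot\|$ is the operator norm. We extend $\ip{\cdot,\cdot}$ to complex
vectors \emph{bilinearly}. A map is \emph{homogeneous} if it commutes with
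multiplication by non-negative scalars.

Let $m=a+b$. The space $\R^{(a,b)}$ is $\R^a\times\R^b$ with Lebesgue measure
and the indefinite product
$$(u,v)\cdot(u',v') = \ip{u,u'}-\ip{v,v'}.$$
A subspace is \emph{spacelike} or \emph{timelike} if the product is positive or
negative definite on it, and the same words apply to a submanifold through its
tangent spaces. The unit pseudospheres $H^\pm = \{x : x\cdot x=\pm1\}$ are
bundles of hyperbolic spaces over spheres:
$$H^+\to S^{a-1},\quad (u,v)\mapsto u/|u|, \qquad\qquad
  H^-\to S^{b-1},\quad (u,v)\mapsto v/|v|.$$
A \emph{neck} $N^+\subset H^+$ is a compact, spacelike $C^1$ submanifold of
dimension $a-1$ that meets each fiber once. A neck $N^-\subset H^-$ is the same,
but timelike and of dimension $b-1$. (The choice of orthonormal coordinates does
not matter. A closed spacelike $(a-1)$-manifold in $H^+$ is transverse to the
timelike fibers, so it covers $S^{a-1}$. It is therefore a neck exactly when its
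inclusion is a homotopy equivalence.)

The \emph{join} $N^+*N^-$ is the union of the segments from $N^+$ to $N^-$, and
the \emph{filled join} $N^\dia$ is the compact region that it encloses. The
standard necks $S^{a-1}\times\{0\}$ and $\{0\}\times S^{b-1}$ have filled join
$$N_0^\dia = \{(u,v) : |u|+|v|\le1\},$$
whose volume is the bound in Theorem~\ref{th:main}.

A \emph{contraction} is a map with Lipschitz constant less than $1$. If $F$ is a
contraction of $\R^m$, then $w\mapsto w+F(w)$ is a bi-Lipschitz bijection of
$\R^m$, by the Banach fixed point theorem. Its Jacobian is positive, because
$I+tDF$ is invertible for $0\le t\le1$. So for measurable $\psi\ge0$,
\begin{equation}\label{e:change}
\int_{\R^m}\psi(w+F(w))\det(I+DF(w))\,dw = \int_{\R^m}\psi(w)\,dw.
\end{equation}
This is the change of variables formula for Lipschitz maps \cite[Ch.~3]{EG}. The
maps needed for Theorem~\ref{th:main} are $C^1$ outside two proper subspaces, so
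for them the formula from calculus is enough.

\begin{lemma}\label{l:graph}
The cones $[0,\infty)N^+$ and $[0,\infty)N^-$ are parametrized by
$$X(u) = (u,f(u)), \qquad Y(v) = (g(v),v),$$
where $f:\R^a\to\R^b$ and $g:\R^b\to\R^a$ are homogeneous contractions that are
$C^1$ away from $0$.
\end{lemma}

\begin{proof}
Since $N^+$ meets each fiber once, its cone is the graph of a homogeneous map
$f$. Along the open ray through $x\in N^+$, the tangent space of the cone is
$\R x+T_xN^+$. Both summands are spacelike, and they are orthogonal because
$x\cdot x$ is constant on $N^+$. Hence every non-zero tangent vector $(p,q)$ has
$|q|<|p|$. By the inverse function theorem, $f$ is $C^1$ away from $0$, with
$\|Df\|<1$. As $Df$ is constant on rays, compactness of $S^{a-1}$ gives
$\sup\|Df\|<1$. Integration along segments shows that $f$ is a contraction. The
argument for $g$ is the same.
\end{proof}

We will use the radial coordinates on the two cones,
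$$r(u) = \sqrt{|u|^2-|f(u)|^2}, \qquad s(v) = \sqrt{|v|^2-|g(v)|^2},$$
in which the necks are given by $r=1$ and $s=1$. The map
$$\Phi(u,v) = X(u)+Y(v) = (u,v)+(g(v),f(u))$$
is the identity plus a contraction. So it is a homeomorphism of $\R^m$, with
Jacobian
$$J(u,v) = \det\begin{pmatrix} I & Dg(v)\\ Df(u) & I\end{pmatrix}
    = \det\bigl(I-Df(u)Dg(v)\bigr) > 0 \qquad (u,v\ne0).$$

\begin{lemma}\label{l:volume}
The join $N^+*N^-$ bounds a compact starlike region $N^\dia$, and
\begin{equation}\label{e:volume}
\frac{\Vol N^\dia}{\Vol N_0^\dia}
    = \pi^{-m/2}\int_{\R^m} e^{-r^2-s^2}J\,du\,dv.
\end{equation}
\end{lemma}

\begin{proof}
By definition, the join is $\Phi(\{r+s=1\})$. The function $r+s$ is continuous,
homogeneous, and positive away from $0$, and $\Phi$ is a homogeneous
homeomorphism. So the join bounds the compact starlike region
$N^\dia=\Phi(\{r+s\le1\})$, and \eqref{e:change} gives
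\begin{equation}\label{e:jacobian}
\Vol N^\dia = \int_{r+s\le1}J\,du\,dv.
\end{equation}
Let $\mu$ be the image of the measure $J\,du\,dv$ under
$(r,s):\R^m\to[0,\infty)^2$. Since $J$ is unchanged when $u$ and $v$ are dilated
separately,
$$\mu([0,R]\times[0,S]) = R^aS^b\,\mu([0,1]^2) \qquad (R,S>0).$$
Thus $\mu=\lambda\mu_0$ for a constant $\lambda$, where $\mu_0$ is the measure
for the standard necks $f=g=0$. Both sides of \eqref{e:volume} are integrals of
fixed functions against $\mu$, and both equal $1$ for the standard necks. So
both equal $\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{s:proof}

We will show that the right side of \eqref{e:volume} becomes exactly $1$ when
the integrand is multiplied by $\cos(2X\cdot Y)$. The reason is that, for a
Gaussian, formula \eqref{e:change} remains true with $iF$ in place of $F$.

\begin{lemma}\label{l:gauss}
Let $F:\R^m\to\R^m$ be Lipschitz, with $|F(w)|\le k|w|$ for some $k<1$. Then the
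integral
$$G(t) = \int_{\R^m} e^{-\ip{w+tF(w),\,w+tF(w)}}\det(I+tDF(w))\,dw$$
converges absolutely at $t=i$, and $G(i)=\pi^{m/2}$.
\end{lemma}

\begin{proof}
For $t\in\C$,
$$\re\ip{w+tF,w+tF} \ge \bigl(1-2k\,|{\re t}|-k^2|t|^2\bigr)|w|^2.$$
The set $U\subset\C$ on which the coefficient of $|w|^2$ is positive is open and
convex, and it contains $0$ and $i$. The integrand is entire in $t$. Since $DF$
is bounded, the integrand is dominated by a single Gaussian as $t$ ranges over a
compact subset of $U$. Hence $G$ is holomorphic on $U$. For small real $t$, the
map $tF$ is a contraction, so \eqref{e:change} gives
$G(t)=\int e^{-|w|^2}dw=\pi^{m/2}$. By the identity theorem, $G$ is constant on
$U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{l:gauss} with $w=(u,v)$ and $F(u,v)=(g(v),-f(u))$, which is a
contraction that fixes $0$. Since $X\cdot Y=\ip{u,g(v)}-\ip{f(u),v}$, we have
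\begin{gather*}
\ip{w+iF,w+iF} = \ip{u+ig,u+ig}+\ip{v-if,v-if} = r^2+s^2+2i\,X\cdot Y,\\
\det(I+iDF) = \det\begin{pmatrix} I & iDg\\ -iDf & I\end{pmatrix}
    = \det(I-Df\,Dg) = J.
\end{gather*}
So the real part of the equation $G(i)=\pi^{m/2}$ is
$$1 = \pi^{-m/2}\int_{\R^m}\cos(2X\cdot Y)\,e^{-r^2-s^2}J\,du\,dv.$$
Subtracting this from \eqref{e:volume}, we obtain
\begin{equation}\label{e:excess}
\frac{\Vol N^\dia}{\Vol N_0^\dia}-1
    = 2\pi^{-m/2}\int_{\R^m}\sin^2(X\cdot Y)\,e^{-r^2-s^2}J\,du\,dv \ \ge\ 0.
\end{equation}
This is the inequality.

Since $J>0$ almost everywhere, equality holds exactly when the continuous
function $X\cdot Y$ takes values in $\pi\mathbb{Z}$. As it vanishes at the
origin, this means that
$$\ip{f(u),v} = \ip{u,g(v)} \qquad\text{for all $u$ and $v$}.$$
Equivalently, $f$ is linear and $g$ is its transpose, which says that the two
cones are orthogonal linear subspaces.
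\end{proof}

\begin{remark}
The proof also explains Kuperberg's linking kernel. Write $X=rx$ and $Y=sy$ with
$x\in N^+$ and $y\in N^-$, and put $\tau=x\cdot y$. Integrating out $r$ and $s$
leaves the kernel
$$\kappa(\tau) = \int_0^\infty\!\!\int_0^\infty
    \cos(2rs\tau)\,e^{-r^2-s^2}r^{a-1}s^{b-1}\,dr\,ds.$$
It is even and real analytic, and its Taylor coefficients satisfy
$(j+1)(j+2)c_{j+2}=-(j+a)(j+b)c_j$. Therefore
$$(1+\tau^2)\kappa''+(a+b+1)\tau\kappa'+ab\,\kappa = 0,$$
which is the differential equation found in \cite[\S3]{K:linking}. In this
representation, the energy estimate $|\kappa(\tau)|\le\kappa(0)$ is the
inequality $|\cos|\le1$.
\end{remark}

\section{Other necks}
\label{s:weak}

A \emph{weak neck} of $H^+$ is a subset whose cone is the graph of a
$1$-Lipschitz map $f:\R^a\to\R^b$, and likewise for $H^-$ and $g$. This includes
the Lipschitz sections of $H^+$ without timelike tangents that are considered in
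\cite[\S5.1]{K:linking}: for these $f$ is Lipschitz, and the proof of
Lemma~\ref{l:graph} gives $\|Df\|\le1$ almost everywhere. We keep the notation
of Section~\ref{s:review}. The join may no longer be embedded, so we define
$N^\dia=\Phi(\{r+s\le1\})$, the union of the segments from the origin to the
join.

We use three standard facts about a locally Lipschitz map between Euclidean
spaces \cite[Ch.~3]{EG}. It is differentiable almost everywhere. Its derivative
vanishes almost everywhere on its zero set. Finally, if it is a Lipschitz map
$\Phi:\R^m\to\R^m$ and $E$ is measurable, then
\begin{equation}\label{e:area}
\int_E|\det D\Phi| = \int_{\R^m}\#\bigl(E\cap\Phi^{-1}(p)\bigr)\,dp.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Now $\|Df\,Dg\|\le1$, so $J\ge0$. Each fiber $\Phi^{-1}(p)$ is the fixed set of
the $1$-Lipschitz map $(u,v)\mapsto p-(g(v),f(u))$ of Euclidean space, so it is
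convex. By \eqref{e:area}, almost every fiber meets every ball in a finite set,
and therefore has at most one point. Hence \eqref{e:jacobian} still holds. Since
the necks lie in $H^\pm$, we have $|f|<1$ and $|g|<1$ on the unit spheres, so
$|f(u)|\le k|u|$ and $|g(v)|\le k|v|$ for some $k<1$. Thus the rest of the proof
of \eqref{e:volume} is unchanged, and Lemma~\ref{l:gauss} applies. This proves
\eqref{e:excess}, and with it the inequality and the equality for flat,
orthogonal, centered necks.

Conversely, suppose that equality holds. The set $E=\{J>0\}$ has positive
measure by \eqref{e:jacobian}, and $\sin(X\cdot Y)=0$ almost everywhere on $E$
by \eqref{e:excess}. The gradient of $\sin(X\cdot Y)$ in $u$ then also vanishes
almost everywhere on $E$, where the cosine is $\pm1$. That is,
$$g(v) = Df(u)^Tv \qquad\text{for almost every }(u,v)\in E.$$
By Fubini's theorem, we can fix $u$ so that $A=Df(u)$ exists, the slice
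$E_u=\{v:J(u,v)>0\}$ has positive measure, and $g(v)=A^Tv$ for almost every
$v\in E_u$. Then $Dg=A^T$ almost everywhere on $E_u$, so $\det(I-AA^T)>0$. Since
$\|A\|\le1$, this forces $\|A\|<1$.

It follows that $J(u,v)>0$ whenever $Dg(v)$ exists. So $E_u$ has full measure,
and $g(v)=A^Tv$ for all $v$. In turn $J=\det(I-Df\,A^T)>0$ almost everywhere on
$\R^m$, and the last paragraph of the proof of Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bodies}]
By convexity, $K^\dia\subseteq K\times K^\circ$. The substitution
$(x,y)=(u+v,u-v)$ multiplies volumes by $2^n$ and turns $\ip{x,y}$ into
$|u|^2-|v|^2$. We check that $K^+$ is a weak neck, following Minty \cite{Minty}.
Its cone consists of the pairs $(x,y)$ such that $y$ is a subgradient at $x$ of
$\phi=\frac12\|\cdot\|_K^2$, where $\|\cdot\|_K$ is the norm with unit ball $K$.
Two such pairs satisfy $\ip{x-x',y-y'}\ge0$, or $|v-v'|\le|u-u'|$. Every $u$
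occurs, as one sees by minimizing $\phi(x)+\frac12|x-2u|^2$ over $x$. The
reflection $y\mapsto-y$ exchanges $u$ with $v$ and $K^+$ with $K^-$, so $K^-$ is
a weak neck too.

Theorem~\ref{th:weak} now gives the bound. If equality holds, then the convex
hull of $K^+$ is an ellipsoid in an $n$-plane, and so its projection $K$ is an
ellipsoid. Conversely, $K=B_n$ gives the standard necks, and $\Vol K^\dia$ is a
linear invariant of $K$.
\end{proof}

\section{Open problems}

Kuperberg also posed a bottleneck conjecture for two necks of the same
pseudosphere $H^+$, in which the quantity to be minimized is the inner product
of their directed volumes \cite{K:bottleneck,K:linking}. If the cones are the
graphs of $f_1$ and $f_2$, then $J$ is replaced by
$$\det\bigl(I-Df_1(u)^TDf_2(u')\bigr), \qquad u,u'\in\R^a.$$
Our argument does not settle this conjecture, because $Df_1^T$ is in general not
the derivative of a map. Is there an identity like \eqref{e:excess} for this
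density?

Formula \eqref{e:excess} also raises a question of stability. Can it be used to
bound the Banach--Mazur distance from $K$ to $B_n$ explicitly in terms of
$\Vol K^\dia-\Vol B_n^\dia$?

\end{document}
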